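# A short proof of the Rybko–Shlosman relaxation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feed a FIFO server with Poisson arrivals whose rate equals, at every time, its own mean departure rate. Rybko and Shlosman proved that this rate converges and that the queue tends to equilibrium. This is the main step in the Poisson Hypothesis for symmetric closed networks. We give a short proof that does not use their self-averaging identity. The mean queue length is conserved, and it is strictly increasing in the cumulative arrival intensity counted backward from the present. Comparing a limiting cumulative intensity with its own translates then forces it to be linear. The proof needs weaker hypotheses than the original, and a small addition gives the exact condition on the initial state.

## 1. Introduction

### The model

A single server works in first-in-first-out (FIFO) order. Service times are independent copies of a variable $\eta$ with mean $1$, density $p$ and hazard rate $r(\tau)=p(\tau)/P(\eta>\tau)$. We assume throughout:

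**(H)** $E\eta^2<\infty$, the density $p$ is positive and continuous on $[0,\infty)$, and $r\le C$ for some constant $C\ge1$.

Let $N(t)$ be the number of customers present at time $t$. Let $W(t)$ be the workload, the sum of their remaining service times. The configuration $\omega(t)$ is $\mathbf 0$ if the server is idle. Otherwise it is $(N(t),\tau(t))$, where $\tau(t)$ is the elapsed time of the current service.

The initial configuration has an arbitrary law $\nu$. Given $\omega(0)=(n,\tau)$, the remaining time of the current service has the law of $\eta-\tau$ given $\eta>\tau$.

Arrivals form a Poisson process of deterministic rate $\lambda(t)$, independent of the initial configuration and the service times. Put $r(n,\tau)=r(\tau)$ and $r(\mathbf 0)=0$. The *nonlinear Markov process* is defined by requiring the arrival rate to equal the mean departure rate:
$$\lambda(t)=E\,r(\omega(t)),\qquad t\ge0. \tag{1}$$
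This is the equation $A(\nu,\lambda)=\lambda$ of [1, §2]. Our argument applies to any solution. Writing $q=EN(0)$, we get at once
$$0\le\lambda(t)\le C,\qquad EN(t)=q\qquad\text{for all }t\ge0. \tag{2}$$

For $0\le c<1$, let $\nu_c$ be the stationary law of the queue with constant arrival rate $c$. Its mean queue length is given by the Pollaczek–Khinchine formula [9]:
$$Q(c)=c+\frac{c^2E\eta^2}{2(1-c)}.$$
The function $Q$ is an increasing bijection from $[0,1)$ onto $[0,\infty)$.

**Theorem 1.** *Assume (H), $q<\infty$ and $EW(0)<\infty$. Define $c$ by $Q(c)=q$. Then, as $t\to\infty$, we have $\lambda(t)\to c$, and the law of $\omega(t)$ converges weakly to $\nu_c$.*

### Theorem 1 contains the original theorem

The main theorem of Rybko and Shlosman [1, Theorem 1] has the same conclusion. It presupposes $q<\infty$, since otherwise $c$ is undefined; see also [1, §13.3]. Its hypotheses are:

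1. $p$ is positive and bounded;
2. for each $x$, $|p(x+y)-p(x)|\le Cp(x)|y|$ for all sufficiently small $y$ with $x+y>0$;
3. $\sup_\tau E[(\eta-\tau)^{2+\delta}\mid\eta>\tau]<\infty$ for some $\delta>0$.

By 1 and 2, $\log p$ is continuous with Dini derivatives in $[-C,C]$, so it is $C$-Lipschitz. Therefore $P(\eta>x)\ge p(x)\int_0^\infty e^{-Cy}dy$, which says that $r\le C$. By 3, $E\eta^2<\infty$ and the mean remaining service time is bounded in $\tau$. Hence $EW(0)<\infty$ whenever $q<\infty$.

### Previous work

Karpelevich and Rybko [4] constructed the nonlinear process and showed that it describes one node of a large symmetric closed network. Stolyar [5] had earlier proved the Poisson Hypothesis for constant service times.

Relaxation for general service times is due to Rybko and Shlosman [1]. Their journal version [2] replaces hypothesis 3 by $E\eta^{2+\delta}<\infty$ and $EW(0)<\infty$, and it too is contained in Theorem 1. In [6] they showed, for integer-valued service times, that relaxation can fail when $EW(0)=\infty$.

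The proof in [1, 2] rests on a *self-averaging identity*: the departure rate is an average of past arrival rates against a probability kernel. It requires:

- a combinatorial theorem on rod placements, to show that the kernel has mass one;
- upper, lower and moment bounds for the kernel, and Lipschitz regularity of the departure rate;
- a perturbed identity for general initial states, and an analysis of its solutions;
- coupling and compactification arguments for the convergence of means.

Rybko, Shlosman and Vladimirov [3] replaced the first item by an ergodic-theoretic argument. The later paper [7] quotes the relaxation theorem from [2]. I know of no other proof.

### What is new

The proof of Theorem 1 in Sections 2–5 is new. It uses no self-averaging identity, so there is no kernel to construct or estimate. Their place is taken by a strict comparison of mean queue lengths (Lemma 2) and the translation argument of Section 5. The proof also weakens the Lipschitz condition on $p$ to a bound on the hazard rate, and needs two moments instead of $2+\delta$.

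Section 6, which is not needed for Theorem 1, replaces $EW(0)<\infty$ by a necessary and sufficient condition.

Besides the Pollaczek–Khinchine formula, we use two textbook facts.

- **(A)** The law $\nu_c$ is that of the queue at time $0$ fed by a rate-$c$ Poisson process on $(-\infty,0]$, with departure times given by formula (3) below (Loynes [8]).
- **(B)** A random walk whose steps have negative mean and finite variance has an integrable maximum (Kiefer and Wolfowitz; see [9, §X.2]).

Some ideas are borrowed. Lemma 1 follows the elementary Lemmas 3 and 4 of [1], and is proved here in full. A time change of the Poisson input is also used in [3]. Taking a limit along times that realize a $\limsup$ comes from the classical proof of the renewal theorem [10, Ch. XI], and a version of it appears in [1, §12.1]. Comparison with translates is the idea of the sliding method [11].

## 2. The load stays below one

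**Lemma 1.** *There are $K<\infty$ and $\rho\in(c,1)$ such that $\int_s^t\lambda\le K+\rho(t-s)$ for all $0\le s\le t$.*

*Proof.* We first bound $EW(t)$. The waiting customers contribute at most $q$. The service in progress at time $0$ contributes at most $EW(0)$. Every later service starts at an arrival or a departure, so the mean number that start in $(t-k-1,t-k]$ is at most $2C$. The length $\eta$ of such a service is independent of its starting time, and at most $(\eta-k)^+$ of it remains at time $t$. Hence
$$EW(t)\le B:=q+EW(0)+2C\sum_{k\ge0}E(\eta-k)^+,$$
which is finite because $E\eta^2<\infty$.

By Markov's inequality, $W(t)\le2B$ with probability at least $1/2$. Independently, nobody arrives in $(t,t+2B]$ with probability at least $e^{-2BC}$. So at every time after $2B$, the server is idle with probability at least $\varepsilon=\frac12e^{-2BC}$.

Work arrives at mean rate $\lambda$ and is done at rate $1$ while the server is busy. Therefore
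$$\int_s^t\lambda=EW(t)-EW(s)+\int_s^tP(W(x)>0)\,dx\le 3B+(1-\varepsilon)(t-s).$$
Take $K=3B$ and any $\rho<1$ larger than both $c$ and $1-\varepsilon$. ∎

## 3. The queue as a function of its past input

A *profile* is a nondecreasing $C$-Lipschitz function $u$ on $[0,\infty)$ with $u(0)=0$ and $u(s)\le K+\rho s$. We think of $u(s)$ as the mean number of arrivals during the last $s$ units of time. By the Arzelà–Ascoli theorem, every sequence of profiles has a subsequence converging pointwise to a profile.

Set $\lambda=0$ at negative times. By (2) and Lemma 1, the following are profiles:
$$u_t(s)=\int_{t-s}^t\lambda,\qquad\qquad \ell(s)=cs.$$
Our aim is to prove that $u_t\to\ell$.

We build a queue for every profile on a single probability space. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and put $\Gamma_0=0$. Let $\eta_1,\eta_2,\dots$ be independent copies of $\eta$, independent of these points. Define
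$$a_j(u)=\inf\{s:u(s)>\Gamma_j\}\in(0,\infty].$$
Then $a_j(u)<s$ if and only if $\Gamma_j<u(s)$. So the finite $a_j(u)$ form a Poisson process with mean function $u$.

Number the customers backward from the present. Customer $j$ arrives at time $-a_j(u)$ and needs service $\eta_j$; there is no such customer if $a_j(u)=\infty$. Unrolling the FIFO recursion $d_k=\eta_k+\max(-a_k,d_{k+1})$ gives the departure times
$$d_k(u)=\sup_{j\ge k}\big(\eta_k+\dots+\eta_j-a_j(u)\big). \tag{3}$$
Since $a_j(u)\ge(\Gamma_j-K)/\rho$, every profile satisfies
$$\eta_k+\dots+\eta_j-a_j(u)\ \le\ Z_j:=\eta_1+\dots+\eta_j-\frac{\Gamma_j-K}{\rho}. \tag{4}$$
The sequence $(Z_j)_{j\ge0}$ is a random walk started at $K/\rho$. Its steps have mean $1-1/\rho<0$ and finite variance. So $Z_j\to-\infty$ almost surely, and $Z=\max_{j\ge0}Z_j$ is integrable by (B).

The number of customers present at time $0$ is
$$N[u]=\#\{k:d_k(u)>0\},$$
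which is finite by (4). If $N[u]=n\ge1$, the configuration is $\omega[u]=(n,\eta_n-d_n(u))$. Otherwise $\omega[u]=\mathbf 0$. The workload is $d_1(u)^+$, which is at most $Z$.

For $u=u_t$, this construction gives in law the queue at time $t$ that starts empty and has arrival rate $\lambda$. For $u=\ell$, fact (A) says that $\omega[\ell]$ has law $\nu_c$. In particular $EN[\ell]=q$.

**Lemma 2.** *If $u\le v$ are profiles and $EN[u]=EN[v]<\infty$, then $u=v$.*

*Proof.* We have $a_j(v)\le a_j(u)$ for all $j$, so $N[u]\le N[v]$ by (3). Suppose $u\ne v$. It suffices to show that $N[u]<N[v]$ with positive probability.

By continuity, $u<v$ on some interval. Since $p>0$, the event
$$F=\{u(\eta_1)<\Gamma_1<v(\eta_1)\}$$
has positive probability. On $F$ we have $a_1(v)<\eta_1\le a_1(u)$.

Let $G=\Gamma_2-\Gamma_1$ and $M=\max_{j\ge2}(Z_j+G/\rho)<\infty$. Both $F$ and $M$ depend only on the service times and the Poisson gaps other than $G$. Since $G$ is exponential and independent of these, $F\cap\{G\ge\rho M\}$ has positive probability.

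On this event, $\eta_1-a_1(u)\le0$ and $Z_j\le0$ for all $j\ge2$. Thus $N[u]=0$ by (3) and (4). But $d_1(v)\ge\eta_1-a_1(v)>0$, so $N[v]\ge1$. ∎

## 4. Passing to the limit

**Lemma 3.** *If $t_n\to\infty$ and $u_{t_n}\to u$ pointwise, then $\omega(t_n)$ converges in law to $\omega[u]$, and $EN[u]=q$.*

*Proof.* **(a) The construction is continuous.** Almost surely, no $\Gamma_j$ is among the countably many values that $u$ takes more than once. Then $u(s)<\Gamma_j$ for $s<a_j(u)$, and $u(s)>\Gamma_j$ for $s>a_j(u)$. It follows that $a_j(u_{t_n})\to a_j(u)$ in $[0,\infty]$ for every $j$.

By (4), the terms in (3) tend to $-\infty$ as $j\to\infty$, uniformly in $k$ and in the profile. Hence $d_k(u_{t_n})\to d_k(u)$ in $[-\infty,\infty)$ for each $k$, and for all large $k$ the value $d_k$ is negative for every profile.

Moreover $d_k(u)\ne0$ almost surely, because $\eta_k$ has a density and is independent of $d_k(u)-\eta_k$. So almost surely $N[u_{t_n}]=N[u]$ for large $n$, and $\omega[u_{t_n}]\to\omega[u]$.

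**(b) The initial state is forgotten.** Let $\omega^0(t)$ and $W^0(t)$ describe the queue that starts empty and receives the same arriving customers as the true queue. Let $Y(t)$ be the work arriving in $(0,t]$, minus $t$. The usual workload formulas are
$$W^0(t)=\sup_{0\le s\le t}\big(Y(t)-Y(s)\big),\qquad W(t)=\max\big(W^0(t),\,W(0)+Y(t)\big). \tag{5}$$
If $W(0)+Y(t)<0$, the true queue has been empty at some time in $[0,t]$. Since $W^0\le W$, both queues were empty then, and they have agreed ever since.

We have $EY(t)\le K-(1-\rho)t$ and $\operatorname{Var}Y(t)\le Ct\,E\eta^2$. By Chebyshev's inequality, $Y(t)\to-\infty$ in probability. Hence $P(\omega(t)\ne\omega^0(t))\to0$. Since $\omega^0(t)$ has the law of $\omega[u_t]$, part (a) shows that $\omega(t_n)$ converges in law to $\omega[u]$.

**(c) The means converge.** By (5), $W(t)\le W(0)+W^0(t)$. The variable $W(0)$ is integrable, and $W^0(t)$ is stochastically dominated by the integrable variable $Z$. So the family $\{W(t)\}$ is uniformly integrable.

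Given $N(t)$, the waiting customers have service times of mean $1$, since their services have not begun. Therefore
$$N(t)\le1+E[W(t)\mid N(t)]. \tag{6}$$
Conditional expectations of a uniformly integrable family are uniformly integrable. So $\{N(t)\}$ is uniformly integrable, and $EN[u]=\lim EN(t_n)=q$ by (2). ∎

## 5. Proof of Theorem 1

Let $\mathcal L$ be the set of all pointwise limits of sequences $u_{t_n}$ with $t_n\to\infty$. By Lemma 3, $EN[u]=q$ for every $u\in\mathcal L$, and the same holds for $u=\ell$. Lemma 2 therefore gives
$$u,v\in\mathcal L\cup\{\ell\}\ \text{ and }\ u\le v\quad\Longrightarrow\quad u=v. \tag{7}$$
For $x\ge0$, define the translate $\theta_xu(s)=u(x+s)-u(x)$. Since $\theta_xu_t=u_{t-x}$, each $\theta_x$ maps $\mathcal L$ into itself.

Fix $h>0$ and let $m=\limsup_{t\to\infty}u_t(h)/h$. By compactness there is $u\in\mathcal L$ with $u(h)=mh$. For every $s\ge0$ we have $\theta_su\in\mathcal L$, so
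$$u(s+h)-u(s)\le mh=u(h).$$
Rearranged, this reads $u(s+h)-u(h)\le u(s)$, that is, $\theta_hu\le u$. By (7), $\theta_hu=u$.

The continuous function $u(s)-ms$ is therefore $h$-periodic, so it attains its minimum at some $x\ge0$. Then
$$\theta_xu(s)\ge ms\qquad\text{for all }s\ge0.$$
If $m>c$, this gives $\theta_xu\ge\ell$ and $\theta_xu\ne\ell$, contradicting (7). Hence $m\le c$.

As $h$ was arbitrary, every $v\in\mathcal L$ satisfies $v\le\ell$. By (7) again, $\mathcal L=\{\ell\}$. By compactness, $u_t\to\ell$.

Lemma 3 now shows that the law of $\omega(t)$ converges weakly to that of $\omega[\ell]$, which is $\nu_c$. Since $r$ is bounded and continuous, $\lambda(t)=E\,r(\omega(t))$ converges. Its limit is $c$, because $\int_{t-1}^t\lambda=u_t(1)\to c$. ∎

## 6. Complement: the exact condition on the initial state

Let $R$ be the remaining time of the service in progress at time $0$, with $R=0$ if the server is idle. When $q<\infty$, the hypothesis $EW(0)<\infty$ is equivalent to $ER<\infty$.

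**Theorem 2.** *Assume (H) and $0<q<\infty$. The conclusion of Theorem 1 holds if and only if $t\,P(R>t)\to0$ as $t\to\infty$.*

*Proof. Necessity.* Suppose the conclusion holds. Then $N(t)$ converges in law to a limit with the same mean $q$, so it is uniformly integrable along every sequence $t_n\to\infty$. Hence $E[N(t);R>t]\to0$.

On $\{R>t\}$ nobody has left by time $t$, and the arrivals are independent of $R$. So
$$E[N(t);R>t]\ge P(R>t)\int_0^t\lambda.$$
Since $t^{-1}\int_0^t\lambda\to c>0$, the condition follows.

*Sufficiency.* We used $EW(0)<\infty$ only in Lemma 1 and in part (c) of Lemma 3. In both places we now use $V(t)=W(t)-(R-t)^+$, the workload without the initial service. Note that $EV(0)\le q$.

The first paragraph of the proof of Lemma 1 gives $\sup_tEV(t)<\infty$. Since $W(t)\le V(t)+R$, there is $L$ with $P(W(t)\le L)\ge1/2$ for all $t$. After time $L$, the idle probability is therefore at least $\frac12e^{-CL}$. The process $V$ decreases at rate at most $1$, and only while the server is busy. Thus
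$$\int_s^t\lambda\le EV(t)+\int_s^tP(W(x)>0)\,dx,$$
and Lemma 1 follows.

Inequality (6) also holds with $V$ in place of $W$, so it remains to show that $V(t_n)$ is uniformly integrable. Fix $0<\gamma<1-\rho$. By (5),
$$
\begin{aligned}
V(t)&\le W^0(t)+V(0)+\big(Y(t)+\min(R,t)\big)^+\\
&\le W^0(t)+V(0)+\big(Y(t)+\gamma t\big)^++\big(Y(t)+t\big)\mathbf 1_{\{R>\gamma t\}}.
\end{aligned}
$$
The first two terms are uniformly integrable, as before. The last is nonnegative and has mean at most $Ct\,P(R>\gamma t)$, which tends to $0$.

For the third term, let $J=\#\{j\ge1:\Gamma_j<u_t(t)\}$. Then $Y(t)$ has the law of $\eta_1+\dots+\eta_J-t$, and $t\ge(\Gamma_J-K)/\rho$. So $(Y(t)+\gamma t)^+$ is stochastically dominated by
$$\max_{j\ge0}\Big(\eta_1+\dots+\eta_j-\frac{1-\gamma}{\rho}(\Gamma_j-K)\Big).$$
This is integrable by (B), because $(1-\gamma)/\rho>1$. Thus Lemma 3 holds, and Section 5 applies unchanged. ∎
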